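# Soliton resolution for the Klein–Gordon equation with mean field interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komech and Komech proved that, for polynomial nonlinearities, finite energy solutions of the Klein–Gordon equation with mean field interaction approach the set of solitary waves, in a topology weaker than the local energy norm. They left open whether a solution can drift along this set forever, and whether polynomiality is needed. We show that under their hypotheses, in every dimension, each solution converges in the local energy norm to a single solitary orbit. We also prove global attraction for all coercive real-analytic nonlinearities outside an explicit class of algebraic ones, and show that this class contains counterexamples. In dimensions $n\ge5$ we obtain soliton resolution in the global energy norm.

## 1. Introduction

Let $m>0$ and $n\ge1$, and let $\rho\not\equiv0$ be a real Schwartz function on $\mathbb R^n$. We study

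$$\ddot\psi=\Delta\psi-m^2\psi+\rho\,F(\langle\rho,\psi\rangle),\qquad F(z)=\alpha(|z|^2)z, \tag{1.1}$$

with $\alpha$ real-valued. Thus $F=-\nabla U$, where $U(z)=-\frac12\int_0^{|z|^2}\alpha$.

States $\Psi=(\psi,\dot\psi)$ lie in $\mathcal E=H^1\oplus L^2$, with $\|\Psi\|^2=\|\dot\psi\|_2^2+\|\nabla\psi\|_2^2+m^2\|\psi\|_2^2$. The free Klein–Gordon group is denoted by $W_0(t)$. The solitary manifold $\mathbf S$ consists of the states $(\phi,-i\omega\phi)$, $\omega\in\mathbb R$, for which $\phi e^{-i\omega t}$ solves (1.1). It contains $0$.

With the unitary Fourier transform, put

$$\sigma(\omega)=\int\frac{|\hat\rho(\xi)|^2\,d\xi}{\xi^2+m^2-(\omega+i0)^2},\qquad Z_\rho=\{|\omega|>m:\ \hat\rho=0\text{ on the sphere }\xi^2+m^2=\omega^2\}.$$

We assume throughout:

* **(R)** $Z_\rho$ is finite and $\sigma\neq0$ on $Z_\rho$.
* **(A)** $\alpha$ is real-analytic on $[0,\infty)$, and $U(z)\ge-C-\frac c2|z|^2$ for some $C$ and some $c<1/\sigma(0)$.

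Since $|\langle\rho,\psi\rangle|^2\le\sigma(0)\|\Psi\|^2$, energy conservation shows that every solution is global and bounded in $\mathcal E$.

### Previous results

The main theorem of Komech and Komech [1] assumes (R) and (A), with $\alpha$ a nonconstant **polynomial**. It states that every solution approaches the **set** $\mathbf S$ in $H^{1-\varepsilon}_{loc}\oplus H^{-\varepsilon}_{loc}$, for each $\varepsilon>0$. To my knowledge this remains the best result for (1.1).

The method comes from [2]. It has been extended to other models with polynomial nonlinearities; see the survey [4]. For equations with a local nonlinearity from a class of algebraic functions, Comech [5] showed that solutions assumed to have compact time spectrum are solitary waves. Large-data decompositions into a free wave and a compact or weakly localized part are known in other settings [6, 7], without a general identification of that part.

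Two questions are stated as open in [3, §3]. Can a solution drift along $\mathbf S$ without approaching a particular solitary wave? Can polynomiality be dropped? Attraction to orbits with a fixed frequency is listed again as open in [4].

### New results

Call $\alpha$ **exceptional** if it is constant, or if it is algebraic, not rational, and has a finite nonzero limit at $+\infty$. Nonconstant polynomial and rational functions, transcendental functions, and unbounded functions are all non-exceptional.

Some statements use the condition

$$\int|\hat\rho(\xi)|^2|\xi|^{-4}\,d\xi<\infty. \tag{T}$$

It always holds for $n\ge5$. For $n=3,4$ it holds when $\int\rho=0$.

**Theorem 1.** *Let $\alpha$ be non-exceptional. For every finite energy solution there are $\Psi_+\in\mathcal E$ and a bounded family $\Phi(t)\in\mathbf S$ such that*

$$\Psi(t)=\Phi(t)+W_0(t)\Psi_++R(t),\qquad \lim_{t\to+\infty}\|1_{|\nabla|>\delta}R(t)\|=0\quad\text{for all }\delta>0. \tag{1.2}$$

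*In particular, $\Psi(t)-\Phi(t)\to0$ in $H^1_{loc}\oplus L^2_{loc}$. If (T) holds, then $\|R(t)\|\to0$.*

**Theorem 2.** *Suppose that either*

*(a) $\alpha$ is a nonconstant polynomial and $n\ge1$ is arbitrary, or*

*(b) $\alpha$ is non-exceptional and (T) holds.*

*Then (1.2) holds with $\Phi(t)=e^{-i\theta(t)}(\phi_+,-i\omega_+\phi_+)$, where $\phi_+e^{-i\omega_+t}$ is one fixed solitary wave and $\dot\theta(t)\to\omega_+$.*

**Theorem 3.** *For every $\rho$ there is a strictly decreasing exceptional $\alpha$ satisfying (A) for which (1.1) has a periodic solution that does not approach $\mathbf S$.*

The same statements hold as $t\to-\infty$. Theorem 2(a) has exactly the hypotheses of [1]. When (T) fails, I do not prove that $\|R(t)\|\to0$, and the single orbit is obtained only for polynomial $\alpha$. Convergence of $\theta(t)-\omega_+t$ is not claimed.

The use of limit trajectories and their spectra is taken from [1, 2]. Lemma 3 is a Lax–Phillips style version of asymptotic compactness as in [6]. Section 3 uses the auxiliary polynomial method of transcendence theory, in the spirit of Sadullaev's algebraicity criterion. The last step of Section 5 is a form of the Manley–Rowe relations.

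## 2. Linear estimates

Put $y=1/\sigma$, $\Sigma=[-m,m]\cup Z_\rho$ and $\Sigma_0=\{\pm m\}\cup Z_\rho$. Fix a solution and set

$$z(t)=\langle\rho,\psi(t)\rangle,\qquad f=F(z).$$

Both functions are bounded and Lipschitz on $\mathbb R$. Constants may depend on the solution.

Let $D=i\partial_t$. The spectrum of a bounded function is the support of its Fourier transform, normalized so that $\operatorname{spec}e^{-i\omega t}=\{\omega\}$.

A **multiplier** is the sum of a constant and a function lying in every Sobolev space $H^k(\mathbb R)$. For a multiplier $\zeta$,

$$\zeta(D)g(t)=\int k_\zeta(\tau)g(t-\tau)\,d\tau,\qquad\zeta(\omega)=\int k_\zeta(\tau)e^{i\omega\tau}d\tau,$$

where $k_\zeta$ is a measure with all absolute moments finite. For any interval $I$, splitting $g=1_Ig+1_{I^c}g$ gives

$$\|\zeta(D)g\|_{L^2(I)}\le\sup|\zeta|\,\|g\|_{L^2(I)}+C\|\zeta-\zeta(\infty)\|_{H^2}\|g\|_\infty. \tag{2.1}$$

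Fix $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ near $[-1,1]$. Write $\beta_{\nu,\delta}(\omega)=\beta((\omega-\nu)/\delta)$.

For $|\nu|>m$ and $k=\sqrt{\nu^2-m^2}$, define

$$\mathcal U(\psi,\pi)(\nu)=(|\nu|k^{n-2}/2)^{1/2}(\hat\pi-i\nu\hat\psi)(k\,\cdot)\in L^2(S^{n-1}).$$

Then $\mathcal U$ maps $\mathcal E$ unitarily onto $L^2(\{|\nu|>m\};L^2(S^{n-1}))$. With $\mathbf u=\mathcal U\Psi$ and $\mathbf r=\mathcal U(0,\rho)$, both extended by zero to $|\nu|\le m$,

$$\dot{\mathbf u}=-i\nu\mathbf u+\mathbf rf,\qquad z=i\int\langle\mathbf r,\mathbf u\rangle\frac{d\nu}\nu,\qquad\sigma(\omega)=\int\frac{|\mathbf r(\nu)|^2\,d\nu}{\nu(\nu-\omega-i0)}. \tag{2.2}$$

A solitary wave with $c=\langle\rho,\phi\rangle$ satisfies $(\xi^2+m^2-\omega^2)\hat\phi=F(c)\hat\rho$. It is therefore determined by $(c,\omega)$. If $c\ne0$, then

$$\omega\in\Sigma,\qquad\alpha(|c|^2)\sigma(\omega)=1. \tag{2.3}$$

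If $\omega=\pm m$ here, the integral defining $\sigma(\omega)$ converges.

**Lemma 1.**

*(a) The function $\sigma$ is smooth and nonzero on $\mathbb R\setminus\{\pm m\}$ and tends to $0$ at infinity. If a multiplier $\zeta$ vanishes near $\pm m$, then $\zeta\sigma$ is a multiplier. On bounded sets, $|y^{(j)}(\omega)|\le C_j|\omega^2-m^2|^{-j}$ for $j\ge0$.*

*(b) On $(-m,m)$, the function $y$ is even, positive and analytic, and $y''<0$.*

*(c) Let $0<\omega_0<m$, $a=y(\omega_0)$ and $b\in\mathbb R\setminus\{0\}$. Only finitely many $\lambda$ with $|\lambda|<m-\omega_0$ satisfy*

$$(y(\omega_0+\lambda)-a-b)(y(\omega_0-\lambda)-a-b)=b^2. \tag{2.4}$$

*Proof.* (a) Write $|\mathbf r|^2/\nu$ as a Schwartz function plus an integrable function supported very near $\pm m$. By (2.2), this gives smoothness, decay and the multiplier property. It also shows that $\zeta\sigma(\cdot+i\epsilon)\to\zeta\sigma$ in every $H^k$. The function $\sigma$ is positive on $(-m,m)$, is nonreal off $\Sigma$, and is nonzero on $Z_\rho$ by (R).

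For the estimate near $m$, put $w=\omega^2-m^2$. Spherical means of $|\hat\rho|^2$ are smooth even functions of the radius, hence smooth functions of its square. So

$$\sigma=\int_0^\infty \frac{x^eG(x)\,dx}{x-w-i0},$$

with $G$ smooth on $\mathbb R$ and $e\in\{-\frac12,0\}$. Subtracting $G(w)$ from $G(x)$ on $[0,1]$ gives $\sigma=G(w)E(w)+G_1(w)$. Here $G_1$ is smooth, and $E$ is $\pi(-w-i0)^{-1/2}$ or $-\log(-w-i0)$.

If $G(0)\ne0$, then $|\sigma|\asymp|E|$. Otherwise $\sigma$ is continuous at $m$, with value at least $\sigma(0)$. In both cases $|\sigma|\ge c$ and $|\partial_w^j\sigma|\le C_j|\sigma||w|^{-j}$, which gives the bounds on $y$. Near $-m$, use $\sigma(-\omega)=\overline{\sigma(\omega)}$.

(b) In the variable $x=\omega^2$ we have $y_x<0$. By Cauchy–Schwarz, $y_{xx}=(2\sigma_x^2-\sigma\sigma_{xx})/\sigma^3\le0$. Hence $y''=2y_x+4xy_{xx}<0$.

(c) The operator $L=-\Delta+m^2-a\rho\langle\rho,\cdot\rangle$ has spectrum $\{\omega_0^2\}\cup[m^2,\infty)$. Therefore

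$$\frac1{y(\omega)-a}=\langle\rho,(L-\omega^2)^{-1}\rho\rangle=\int\frac{d\mu(e)}{e^2-\omega^2}$$

for a positive measure $\mu$ on $\{\omega_0\}\cup[m,\infty)$. For $\lambda\ne0,\pm2\omega_0$, equation (2.4) is equivalent to

$$\frac1b=\sum_\pm\frac1{y(\omega_0\pm\lambda)-a}=\int\sum_\pm\frac{e\pm\omega_0}{(e\pm\omega_0)^2-\lambda^2}\,\frac{d\mu(e)}e.$$

The right side is strictly increasing in $\lambda^2$ on each side of $4\omega_0^2$. ∎

**Lemma 2.**

*(a) If a multiplier $\zeta$ vanishes near $\pm m$, then $\zeta(D)z-(\zeta\sigma)(D)f\in L^2(\mathbb R_+)$. Its norm is at most $C(\sup|\zeta\mathbf r|+\|\zeta-\zeta(\infty)\|_{H^2}+\|\zeta\sigma\|_{H^2})$. It vanishes identically if $\zeta\in C_c^\infty(-m,m)$.*

*(b) For $0<\delta\le1$, pointwise in $t$,*
$$|\beta_{\pm m,\delta}(D)f|\le C|\beta_{\pm m,\delta}(D)z|+C\sqrt\delta.$$

*Proof.* (a) Let $z^0$ be the pairing of $\rho$ with the free wave having data $\Psi(0)$. By (2.2), $\|\zeta(D)z^0\|_2\le C\sup|\zeta\mathbf r|$. By Duhamel's formula, the Fourier–Laplace transform of $z-z^0$ is $\sigma$ times that of $f$. Taking boundary values gives

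$$\zeta(D)[1_{t>0}(z-z^0)]=(\zeta\sigma)(D)[1_{t>0}f].$$

Now remove the cutoffs using (2.1). For the last assertion, apply the operator-valued multiplier $\zeta(\omega)(-\Delta+m^2-\omega^2)^{-1}$ to (1.1).

(b) Let $\psi_\delta,z_\delta,f_\delta$ be the images of $\psi,z,f$ under $\beta_{\pm m,\delta}(D)$. The kernel of $(\omega^2-m^2)\beta_{\pm m,\delta}$ has $L^1$ norm $O(\delta)$. Hence $-\Delta\psi_\delta=\rho f_\delta+O_{L^2}(\delta)$.

Pairing with $\psi_\delta$ gives $\|\nabla\psi_\delta\|_2^2\le|f_\delta||z_\delta|+C\delta$. Pairing with $\rho$ gives $|f_\delta|\le C\|\nabla\psi_\delta\|_2+C\delta$. Together these prove (b). ∎

By weak compactness, Arzelà–Ascoli and Duhamel's formula, every sequence $t_j\to\infty$ has a subsequence along which

$$\Psi(t_j+t)\rightharpoonup\Psi_\infty(t)\ \text{ for all }t,\qquad z(t_j+\cdot)\to\gamma,\qquad f(t_j+\cdot)\to g=F(\gamma).$$

The last two limits are locally uniform. The **limit trajectory** $\Psi_\infty$ is a bounded solution of (1.1).

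**Lemma 3.** *We have $\zeta(D)f\in L^2(\mathbb R_+)$ for every $\zeta\in C_c^\infty(\mathbb R\setminus\Sigma)$. Moreover, there is $\Psi_+\in\mathcal E$ such that, along each sequence as above,*

$$\chi\,\mathcal U\big(\Psi(t_j)-W_0(t_j)\Psi_+\big)\to\chi\,\mathcal U\Psi_\infty(0)\quad\text{in norm}. \tag{2.5}$$

*Here $\chi$ is any multiplier vanishing near $[-m,m]$, and $\chi\equiv1$ is also allowed under (T). If $\gamma=ce^{-i\omega t}$, then $\Psi_\infty$ is a solitary wave.*

*Proof.* Let $\mathbf k$ be the kernel of the vector-valued symbol $\chi\mathbf r$. We claim that $|\mathbf k(x)|\le C\langle x\rangle^{-7/4}$. If $\chi$ vanishes near $[-m,m]$, then $\chi\mathbf r$ is Schwartz and this is clear. Under (T), $\hat\rho$ vanishes at $0$ to an order $l$ with $n+2l\ge5$. Hence $|\partial^j\mathbf r|\le C_j(|\nu|-m)^{3/4-j}$ near $\pm m$, and a dyadic decomposition proves the claim.

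By (2.2), $\chi(e^{i\nu t}\mathbf u(t)-\mathbf u(0))$ is the Fourier transform of

$$G_t(x)=\int_0^t\mathbf k(x-s)f(s)\,ds.$$

So $G_t$ is bounded in $L^2$. It converges pointwise to $G_\infty=(\chi\mathbf r)(D)[1_{t>0}f]$. Therefore $G_\infty\in L^2$ and $G_t\rightharpoonup G_\infty$. Varying $\chi$, we see that $e^{i\nu t}\mathbf u(t)$ has a weak limit, which we call $\mathcal U\Psi_+$.

For the first assertion, take $\chi=1$ on $\operatorname{supp}\zeta$. Write $\zeta=\zeta\langle\mathbf r/|\mathbf r|^2,\chi\mathbf r\rangle$, and use $G_\infty\in L^2$ and (2.1).

Next, $\chi\,\mathcal U(\Psi(t)-W_0(t)\Psi_+)$ is the Fourier transform of

$$(G_t-G_\infty)(x+t)=-\int_0^\infty\mathbf k(x-s)f(t+s)\,ds.$$

This function is bounded by $C\langle x\rangle^{-3/4}+1_{x>0}|G_\infty(x+t)|$. The first term is in $L^2$, and the second tends to $0$ in $L^2$. Pointwise convergence along $t_j$ therefore implies $L^2$ convergence. Since $W_0(t)\Psi_+\rightharpoonup0$, this proves (2.5).

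The same argument along $t_j+t$ shows that $\chi\,\mathcal U\Psi_\infty(t)$ is the transform of $-\int_0^\infty\mathbf k(x-s)g(t+s)\,ds$. If $\gamma=ce^{-i\omega t}$, it follows that $\Psi_\infty(t)=e^{-i\omega t}\Psi_\infty(0)$. ∎

**Lemma 4.** *For every limit trajectory, $\operatorname{spec}\gamma=\operatorname{spec}g\subset\Sigma$.*

*Proof.* Lemma 3 gives $\operatorname{spec}g\subset\Sigma$. Lemma 2(a) gives $\zeta(D)\gamma=(\zeta\sigma)(D)g$, so the two spectra agree off $\pm m$.

Suppose $m\notin\operatorname{spec}\gamma$. Then $\beta_{m,\delta}(D)g$ is independent of small $\delta$, and it is $O(\sqrt\delta)$ by Lemma 2(b). So it vanishes, and $m\notin\operatorname{spec}g$.

Suppose $m\notin\operatorname{spec}g$. For small $\delta$, $\beta_{m,\delta}(D)\Psi_\infty$ is a free wave, so $\beta_{m,\delta}(D)\gamma\to0$ as $t\to\infty$. This bounded function has spectrum in $\{m\}$, so it is a multiple of $e^{-imt}$ and must vanish. The point $-m$ is treated in the same way. ∎

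## 3. Rigidity without polynomiality

We use two classical facts.

**(F1)** A bounded function $g$ with spectrum in $[-B,B]$ is entire, and $|g(t)|\le e^{B|\operatorname{Im}t|}\sup_{\mathbb R}|g|$. If $g\not\equiv0$ and $[\omega_1,\omega_2]$ is the convex hull of its spectrum, then

$$X^{-1}\log|g(X\tau)|\to\max(\omega_1\operatorname{Im}\tau,\ \omega_2\operatorname{Im}\tau)\quad\text{in }L^1_{loc}(\mathbb C)\text{ as }X\to\infty.$$

See [8, Vol. II, Ch. 16].

**(F2)** (Denjoy–Carleman–Ahlfors [9, Ch. 8].) A nonconstant entire function $h$ of exponential type has at most two finite asymptotic values. Each set $\{|h|>R\}$ has at most two components.

For an entire function, write $g^*(t)=\overline{g(\bar t)}$.

**Proposition 5.** *Let $\alpha$ be real-analytic on $[0,\infty)$ and non-exceptional. If $\gamma$ is bounded, and $\gamma$ and $g=F(\gamma)$ have the same compact spectrum, then $\gamma=ce^{-i\omega t}$.*

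*Proof.* Suppose not. Then the convex hull of the spectrum has length $B>0$. Put $h=\gamma\gamma^*$ and $k=g\gamma^*$. Both have spectrum in $[-B,B]$, and $k=h\alpha(h)$ on $\mathbb R$. By (F1), along a sequence $X\to\infty$ and for almost every $\tau$,

$$X^{-1}\log|h(X\tau)|\to B|\operatorname{Im}\tau|,\qquad X^{-1}\log|(g/\gamma)(X\tau)|\to0. \tag{3.1}$$

In particular, $h$ is not constant.

*Step 1: $\alpha$ is algebraic.* Let $J=\overline{h(\mathbb R)}$, a compact interval. The function $\alpha$ extends holomorphically to a convex neighbourhood $V$ of $J$.

The critical and asymptotic values of $h$ form a countable set. Choose an ellipse $\mathcal C\subset V$ surrounding $J$, and a segment joining a point $s_1\in h(\mathbb R)$ to $\mathcal C$, both avoiding this set. Lift the segment, followed by $\mathcal C$, through $h$, starting at a real point. The lift exists, since it could terminate only over a critical or asymptotic value. It is compact, so it lies in a strip $|\operatorname{Im}t|\le H$. By analytic continuation, $k=h\alpha(h)$ along it.

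Let $P$ be a polynomial in two variables of degree at most $N$, and put $p(s)=P(s,s\alpha(s))$. The function $P(h,k)$ has spectrum in $[-NB,NB]$. Hence (F1) gives

$$\max_{\mathcal C}|p|\le e^{NBH}\max_J|p|.$$

By linear algebra, we can choose $P\ne0$ so that $p$ vanishes at $s_1$ to order at least $N^2/2$. The Schwarz lemma inside $\mathcal C$ gives

$$\max_J|p|\le\vartheta^{N^2/2}\max_{\mathcal C}|p|,$$

with $\vartheta<1$ independent of $N$. For large $N$ these inequalities force $p\equiv0$. Thus $\alpha$ is algebraic.

*Step 2: $\alpha$ has a finite nonzero limit.* Let $P_0$ be an irreducible polynomial with $P_0(s,\alpha(s))=0$. For large $R$, the part of the curve $P_0(s,A)=0$ above $|s|>R$ is a finite union of punctured discs. On each of them $|A|\asymp|s|^e$ for some rational $e$.

The map $(h,g/\gamma)$ sends $\mathbb C$ holomorphically and nonconstantly into the compact Riemann surface of $P_0$. By Picard's theorem its image is dense, so it meets every one of these discs.

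For $R>\max J$, the set $\{|h|>R\}$ misses $\mathbb R$ and is symmetric under conjugation. By (F2), it consists of two conjugate components. Each is mapped into a single disc. Since $h$ and $g/\gamma$ are real on $\mathbb R$, the two components give the same exponent. Thus all the discs have the same exponent $e$, and (3.1) forces $e=0$. In particular, the branch $\alpha(s)$ has a finite nonzero limit as $s\to+\infty$.

*Step 3: $\alpha$ is not rational, unless it is constant.* The function $h$ omits no value. Otherwise $h=c_0+e^{c_1t+c_2}$, which cannot be real, bounded and nonconstant on $\mathbb R$.

If $\alpha$ is rational, then $h\alpha(h)=k$ is entire, so $\alpha$ has no nonzero pole. It has no pole at $0$ by assumption. So it is a polynomial, and by Step 2 it is constant.

We have shown that $\alpha$ is exceptional, a contradiction. ∎

**Proof of Theorem 1.** By Lemmas 3 and 4 and Proposition 5, the set $\mathcal K$ of weak limit points of $\Psi(t)$ as $t\to+\infty$ lies in $\mathbf S$. Metrize the weak topology on a ball containing the trajectory, and let $\Phi(t)$ be a point of $\mathcal K$ nearest to $\Psi(t)$.

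The set $\chi\,\mathcal U\mathcal K$ is norm compact, because by (2.5) it is the limit set of an asymptotically precompact curve. Since $\Psi(t)-\Phi(t)\rightharpoonup0$, (2.5) now gives $\chi\,\mathcal UR(t)\to0$ in norm. This proves (1.2) and the assertion under (T).

Finally, $1_{|\nabla|\le\delta}R(t)$ has energy norm $O(\delta^{n/2})$ on each ball, and free waves decay in local energy. This gives the local convergence. ∎

The same argument gives (1.2), and $\|R(t)\|\to0$ under (T), for any family $\Phi(t)$ in a norm compact set such that $\Psi(t)-\Phi(t)\rightharpoonup0$.

**Proof of Theorem 3.** Fix $0<\omega<m/3$, and put $y_1=y(\omega)$ and $y_3=y(3\omega)$. Then $0<y_3<y_1<y(0)$. Let $w(s)$ be the inverse of $w\mapsto w(1+w)^2$ on $[0,\infty)$, and set

$$\alpha(s)=y_3+\frac{7(y_1-y_3)}{4(1+w(s))}.$$

This function is analytic, strictly decreasing and exceptional. It satisfies (A) because $y_3<y(0)$. With $\phi_\nu=(-\Delta+m^2-\nu^2)^{-1}\rho$, let

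$$\psi=\tfrac74y_1\phi_\omega\cos\omega t+\tfrac14y_3\phi_{3\omega}\cos3\omega t.$$

Writing $x=\cos\omega t$, we have $z=\frac74\cos\omega t+\frac14\cos3\omega t=x+x^3$ and $w(z^2)=x^2$. Hence

$$F(z)=y_3z+\tfrac74(y_1-y_3)x=\tfrac74y_1\cos\omega t+\tfrac14y_3\cos3\omega t,$$

so $\psi$ solves (1.1). On $\mathbf S$ the density $\operatorname{Re}(\bar\psi\dot\psi)$ vanishes identically, whereas for this periodic solution it does not. ∎

## 4. A quantitative Titchmarsh theorem

In this section $\alpha$ is a nonconstant polynomial.

**Lemma 6.** *If a multiplier $\zeta$ vanishes near $\Sigma$, then $\zeta(D)z$ and $\zeta(D)f$ belong to $L^2(\mathbb R_+)$.*

*Proof.* For compactly supported $\zeta$, this follows from Lemmas 2(a) and 3.

Take $\Lambda$ large and put $Z=\beta_{0,\Lambda}(D)z$. Since $F(Z)$ has compact spectrum, there is $\Lambda'$ with $(1-\beta_{0,\Lambda'})(D)F(Z)=0$. By Lemma 2(a) and the compactly supported case,

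$$z-Z=\big((1-\beta_{0,\Lambda})(1-\beta_{0,\Lambda'})\sigma\big)(D)\,(f-F(Z))\quad\text{modulo }L^2(\mathbb R_+).$$

We have $|f-F(Z)|\le C|z-Z|$ with $C$ independent of $\Lambda$, and $\sigma\to0$ at infinity. For large $\Lambda$, (2.1) therefore gives

$$\|z-Z\|_{L^2(0,T)}\le\tfrac12\|z-Z\|_{L^2(0,T)}+C_\Lambda$$

for all $T$. So $z-Z$ and $f-F(Z)$ lie in $L^2(\mathbb R_+)$. This handles the high frequencies. ∎

Keep this $Z$. Fix $|\omega_0|<m$ and $\kappa,r_*>0$. Call an interval $I\subset\mathbb R_+$ **coherent** if

$$|Z|\ge r_*\quad\text{and}\quad|DZ/Z-\omega_0|\le\kappa\quad\text{on }I.$$

**Proposition 7.** *There is $p_0<\infty$ such that, for every multiplier $\zeta$ vanishing near $[\omega_0-3\kappa,\omega_0+3\kappa]$,*

$$\sup_{I\text{ coherent}}\|\zeta(D)Z\|_{L^{p_0}(I)}<\infty.$$

*Proof.* Put $V=e^{i\omega_0t}Z$ and $G=\alpha(VV^*)V$. Both are entire. Choose $B\ge4m$ so that $Z,F(Z),V,G$ have spectrum in $[-B/2,B/2]$.

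For small $\delta$ and for $t_0>0$, put

$$w(t)=(1-i\delta(t-t_0))^{-1},\qquad H=\frac{\log(1/\delta)}{10B},$$

$$M(h)=\sup_{t\in\mathbb R}|wV|(t+ih),\qquad N(h)=\sup_{t\in\mathbb R}|wG|(t+ih)\qquad(|h|\le H).$$

*Step 1. There are $C_1$ and sets $\mathcal B_\delta$ of measure at most $\delta^{-C_1}$ such that*

$$N(h)\le C\log(1/\delta)M(h)+1\qquad\text{for }t_0\notin\mathcal B_\delta,\ |h|\le H. \tag{4.1}$$

Let $\|g\|_w=\sup_{\mathbb R}|wg|$. In this norm, a convolution with kernel $k$ has norm at most $\int(1+\delta|\tau|)|k|$.

Write $\beta_\pm=\beta_{\pm m,\delta}$ and $\zeta_\delta=\beta_{0,B/2}-\beta_+-\beta_-$. Decompose $\zeta_\delta y$ dyadically around $\pm m$ and use Lemma 1(a). This shows that $(\zeta_\delta y)(D)$ has norm $O(\log(1/\delta))$, both for $\|\cdot\|_w$ and on $L^\infty$. Define $e_\delta$ by

$$F(Z)=(\zeta_\delta y)(D)Z+\beta_+(D)f+\beta_-(D)f+e_\delta. \tag{4.2}$$

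Its spectrum lies in a fixed compact subset of $(-B,B)$, so $|e_\delta|+|\dot e_\delta|\le C\log(1/\delta)$. Also,

$$e_\delta=\beta_{0,B/2}(D)(F(Z)-f)+\big[\zeta_\delta(D)f-(\zeta_\delta y)(D)z\big]+(\zeta_\delta y)(D)(z-Z).$$

Lemmas 2(a) and 6, together with (2.1), give $\|e_\delta\|_{L^2(\mathbb R_+)}\le\delta^{-C}$. Thus $\{t>0:|e_\delta|>\delta\}$ is covered by $\delta^{-C'}$ unit intervals. Let $\mathcal B_\delta$ consist of the points within $\delta^{-2}$ of this set or of $0$. For $t_0\notin\mathcal B_\delta$ we then have $\|e_\delta\|_w\le C\delta\log(1/\delta)$.

The complex translation $T_hg=g(\cdot+ih)$ has symbol $e^{h\omega}$. Hence $\|T_he_\delta\|_w\le Ce^{B|h|}\|e_\delta\|_w$. Since $\delta|h|\le1$ and $\beta_\pm(D)z=\beta_\pm(D)Z$, Lemma 2(b) gives

$$\|T_h\beta_\pm(D)f\|_w\le Ce^{\pm mh}\big(\|\beta_\pm(D)Z\|_w+\sqrt\delta\big)\le C\|T_hZ\|_w+Ce^{B|h|}\sqrt\delta.$$

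Apply $T_h$ to (4.2) and multiply by $e^{-\omega_0h}$. As $|w(t+ih)|\asymp|w(t)|$ and $e^{2BH}\sqrt\delta=\delta^{3/10}$, we obtain (4.1).

*Step 2. There is an integer $k$ such that, with $Y=H/k$,*

$$M(\pm Y)\le e^{2\kappa Y} \tag{4.3}$$

*whenever $\delta$ is small enough, $t_0\notin\mathcal B_\delta$, and $[t_0-\delta^{-2},t_0+\delta^{-2}]$ is coherent.*

Suppose not. Then for each $k$ there is a violation with $Y\ge k$, so that $\log(1/\delta)\le10BY^2$. We pass to subsequences freely. We treat the sign $+$; the other sign is symmetric.

Let $C_0=\sup_{\mathbb R}|V|$ and $\varphi(h)=\log(M(h)/C_0)$. By the three lines theorem $\varphi$ is convex, and $\varphi(0)\le0$. Thus $\varphi(h)/h$ is nondecreasing for $h>0$. On $[Y,kY]$ it lies between $2\kappa-o(1)$ and $B+o(1)$.

Divide $[Y,kY]$ into $\lfloor\sqrt{\log k}\rfloor$ intervals with equal ratios of endpoints. Let $X$ be the geometric midpoint of one on which $\varphi(h)/h$ varies least. Then, for some $\ell\ge2\kappa$,

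$$X^{-1}\log M(xX)\to\ell x\quad\text{locally uniformly in }x>0. \tag{4.4}$$

Let $M(X)$ be attained at $t_k+iX$. Since $M(X)\ge1$, we have $|w(t_k)|\ge ce^{-BX}\ge c\delta^{1/10}$. Hence $|t_k-t_0|<\delta^{-2}$, so $t_k$ lies in the coherent interval. We may assume that $-X^{-1}\log|w(t_k)|\to c_*\in[0,B]$.

The functions $u_k(\tau)=X^{-1}\log|V(t_k+X\tau)|$ are subharmonic. They satisfy $u_k\le B|\operatorname{Im}\tau|+o(1)$ and $u_k(0)\to0$. By [8, Theorem 4.1.9], a subsequence converges in $L^1_{loc}$ and almost everywhere to a subharmonic function $u$. The same theorem gives

$$\limsup_k\sup_K(u_k-v)\le\sup_K(u-v) \tag{4.5}$$

for every compact $K$ and continuous $v$.

Since $\delta X\to0$, (4.4) yields $u\le c_*+\ell\operatorname{Im}\tau$ in the upper half-plane. We have $u_k(i)\to c_*+\ell$, so (4.5) gives equality at $i$. By the maximum principle, equality holds throughout that half-plane. The bound $u\le B|\operatorname{Im}\tau|$ then forces $c_*=0$.

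Let $\operatorname{Im}\tau>0$, and suppose that $u_k\to u$ at both $\tau$ and $\bar\tau$. If $u(\tau)+u(\bar\tau)>0$, the leading term of $\alpha$ dominates, and

$$X^{-1}\log|G(t_k+X\tau)|\to u(\tau)+(\deg\alpha)\big(u(\tau)+u(\bar\tau)\big)>\ell\operatorname{Im}\tau.$$

This contradicts (4.1) and (4.4), because $\log(1/\delta)\le10BX^2$. Hence $u(\bar\tau)\le\ell\operatorname{Im}\bar\tau$ for almost all such $\tau$. By subharmonicity, $u\le\ell\operatorname{Im}\tau$ on all of $\mathbb C$.

Put $E_k(t)=e^{i\ell t}V(t_k+t)$. By (4.5), $|E_k|\le e^{o(X)}$ on $|t|\le X$. Also $|E_k|\le C_0$ on $\mathbb R$. In either half-disc of radius $X$, the arc has harmonic measure $O(|\operatorname{Im}t|/X)$ at points $|t|\le X/2$. Therefore $|E_k(t)|\le C_0e^{o(1)|\operatorname{Im}t|}$ there.

By the theorems of Montel and Liouville, $E_k'(0)\to0$. Since $|V(t_k)|\ge r_*$, this means $(DZ/Z)(t_k)-\omega_0\to\ell\ge2\kappa$. This contradicts coherence and proves (4.3).

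*Step 3.* Put $\zeta_\pm(\lambda)=1_{\pm\lambda>0}\,\zeta(\omega_0+\lambda)\beta_{0,B/2}(\lambda)$. These functions are smooth, and

$$e^{i\omega_0t}\zeta(D)Z=\sum_\pm(\zeta_\pm e^{\mp Y\lambda})(D)\,T_{\pm Y}V.$$

The multipliers on the right have norm at most $C_\zeta Y^2e^{-3\kappa Y}$ for $\|\cdot\|_w$. So (4.3) implies $|\zeta(D)Z(t_0)|\le\delta^{c}$ for small $\delta$, where $c=\kappa/(20Bk)$. Consequently, for every coherent $I$,

$$\big|\{t\in I:|\zeta(D)Z(t)|>\delta^c\}\big|\le\delta^{-C_1}+2\delta^{-2}.$$

Any $p_0>\max(C_1,2)/c$ proves the proposition. ∎

## 5. Absence of drift: proof of Theorem 2

It suffices to prove that $|z(t)|^2$ has a limit $s_\infty$. Indeed, if $s_\infty=0$, the only weak limit point is $0$.

If $s_\infty>0$, write $z=|z|e^{-i\theta}$ for large $t$. The limit points of the bounded continuous function $\dot\theta$ lie in the set $\{\omega\in\Sigma:\alpha(s_\infty)\sigma(\omega)=1\}$, which is finite. Hence $\dot\theta\to\omega_+$. Every weak limit point of $e^{i\theta(t)}\Psi(t)$ is then the unique solitary state with parameters $(\sqrt{s_\infty},\omega_+)$. Theorem 2 follows from the remark after the proof of Theorem 1.

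Suppose, for contradiction, that $|z|^2$ has no limit. Choose an open interval $J$ whose closure lies strictly between its lower and upper limits. Each $s\in J$ occurs as $|c|^2$ for a limiting solitary wave.

Shrink $J$ so that $\alpha'\ne0$ on $J$, and so that (2.3) has no solution with $\omega\in\Sigma_0\cup\{0\}$ and $|c|^2\in J$. The only possible frequencies are then $\pm\Omega(s)$, where

$$\Omega=y^{-1}\circ\alpha:J\to(0,m)$$

is analytic and strictly monotone. The charge $Q(\psi,\pi)=2\operatorname{Im}\int\bar\pi\psi$ of these waves is $\pm q(s)$, where

$$q(s)=s\,\alpha(s)^2\sigma'(\Omega(s))=-s\,y'(\Omega(s))>0.$$

**The function $q$ is not constant.** If $q\equiv q_0$, then $\Omega(s)=(-y')^{-1}(q_0/s)$. By Lemma 1(b), this formula extends analytically to all $s>\inf J$ and tends to $0$ as $s\to\infty$. By analytic continuation, $\alpha(s)=y(\Omega(s))\to1/\sigma(0)$. This contradicts (A).

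**Case (b).** The bounded quadratic form $Q$ is conserved by (1.1) and by $W_0$. By (2.5) with $\chi\equiv1$, every weak limit point has charge $Q(\Psi(0))-Q(\Psi_+)$. So $q$ is constant, a contradiction.

**Case (a).** Without (T), charge might be stored in the low frequencies of $R(t)$. We therefore construct an approximate conservation law that does not involve the thresholds $\pm m$.

Let $d=2\deg\alpha+1$. Choose $s_0\in J$ such that

$$q'(s_0)\ne0,\qquad\omega_0:=\Omega(s_0)\notin\operatorname{span}_{\mathbb Q}\Sigma_0. \tag{5.1}$$

Only countably many points are excluded. Put $a=\alpha(s_0)=y(\omega_0)$ and $b=s_0\alpha'(s_0)\ne0$. The first condition in (5.1) is equivalent to

$$y'(\omega_0)^2+b\,y''(\omega_0)\ne0. \tag{5.2}$$

We will choose, in this order, a small $\kappa$, an exponent $p$, a finite set $\Gamma$, a small $\delta$, and a small $\varepsilon$. We then prove

$$q(s_0+\varepsilon)=q(s_0-\varepsilon), \tag{5.3}$$

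which contradicts (5.1).

### Step 0. Isolating the crossings

There are intervals $I_j=[t_j^-,t_j^+]$, with $t_j^-\to\infty$, such that

$$\big||z|^2-s_0\big|\le\varepsilon\ \text{ on }I_j,\qquad|z(t_j^\pm)|^2=s_0\pm\varepsilon.$$

All limit trajectories are solitary waves. Hence $|I_j|\to\infty$, and $Dz/z=\pm\Omega(|z|^2)+o(1)$ on $I_j$, with a sign that is constant on $I_j$.

Passing to a subsequence, and replacing $\psi$ by $\bar\psi$ if necessary, we assume the sign is $+$. We choose the exponent in Proposition 7 to work for both $\psi$ and $\bar\psi$. We may also assume that, locally uniformly,

$$z(t_j^\pm+t)\to c_\pm e^{-i\omega^\pm t},\qquad\omega^\pm=\Omega(s_0\pm\varepsilon).$$

Define $z_j=z$ on $I_j$, and $z_j(t)=c_\pm e^{-i\omega^\pm(t-t_j^\pm)}$ for $\pm(t-t_j^\pm)>0$. Put $f_j=F(z_j)$. We omit the index $j$ from quantities built from these, and discard finitely many $j$ when needed.

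Let $\mathcal L^r$ be the class of uniformly bounded sequences of functions that tend to $0$ in $L^r(\mathbb R)$. These classes increase with $r$. For a compact set $A$, say that $g_j$ is **$\mathcal L^r$ off $A$** if $\zeta(D)g_j\in\mathcal L^r$ for all multipliers $\zeta$ vanishing near $A$.

For every multiplier $\zeta$,

$$\zeta(D)z_j=1_{I_j}\zeta(D)z+\sum_\pm1_{\pm(t-t_j^\pm)>0}\,\zeta(\omega^\pm)z_j\quad\text{modulo }\mathcal L^1,$$

and likewise for $f_j$. Indeed, the difference involves only pairs of times separated by an endpoint of $I_j$. Since $\iint_{t'<0<t}|k_\zeta(\pm(t-t'))|\,dt\,dt'<\infty$, dominated convergence applies. We obtain three properties.

* **(G1)** $z_j$ and $f_j$ are $\mathcal L^2$ off $\Sigma$, by Lemma 6.
* **(G2)** $\zeta(D)z_j-(\zeta\sigma)(D)f_j\in\mathcal L^1$ for $\zeta\in C_c^\infty(-m,m)$, by Lemma 2(a) and (2.3).
* **(G3)** $z_j$ is $\mathcal L^p$ off $[\omega_0-3\kappa,\omega_0+3\kappa]$, where $p=p_0+2$ depends on $\kappa$ but not on small $\varepsilon$.

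For (G3), note that $I_j$ is coherent with $r_*=\sqrt{s_0}/2$. The sequence $1_{I_j}\zeta(D)Z$ is bounded in $L^{p_0}$ by Proposition 7, and it tends uniformly to $0$. Also $z-Z\in L^2(\mathbb R_+)$.

Any sequence of translates of the $z_j$ has a subsequence converging locally uniformly to some $ce^{-i\Omega(|c|^2)t}$ with $||c|^2-s_0|\le\varepsilon$. Suppose $\chi\in C_c^\infty$ equals $1$ near $\Omega([s_0-\varepsilon,s_0+\varepsilon])$. Then $\chi(D)z_j=re^{-i\theta}$ satisfies, uniformly on $\mathbb R$,

$$|r^2-s_0|+|\dot\theta-\omega_0|\le C\varepsilon,\qquad|\dot r|+|\ddot\theta|\to0. \tag{5.4}$$

For fixed $j$, the function $\zeta(D)z_j-\zeta(\omega^\pm)z_j$ decays faster than any power as $t\to\pm\infty$. This ensures that the norms absorbed below, and the integrals in Step 3, are finite.

### Step 1. The modulation parameters have derivatives in $\mathcal L^p$

Write

$$Z_1=\beta_{\omega_0,3\kappa}(D)z_j=re^{-i\theta},\qquad\nu=\dot\theta,\qquad v=(v_1,v_2)=(\dot r/r,\dot\nu).$$

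By (G3), $z_j-Z_1\in\mathcal L^p$. We show that $v\in\mathcal L^p$ if $\kappa$ is small.

Fix a real $\chi_0\in C_c^\infty(-m,m)$ equal to $1$ near $\omega_0$, independently of $\kappa$. Let $k$ be the kernel of $y\chi_0$. For small $\kappa$ we have $\chi_0(D)F(Z_1)=F(Z_1)$. So (G2) gives

$$(y\chi_0)(D)Z_1=F(Z_1)+e,\qquad e\in\mathcal L^p.$$

Since $e$ has spectrum in a fixed compact set, $\dot e\in\mathcal L^p$ too. Dividing by $Z_1$ yields

$$\int k(\tau)\frac{Z_1(t-\tau)}{Z_1(t)}\,d\tau=\alpha(r^2)+e/Z_1. \tag{5.5}$$

Here

$$\frac{Z_1(t-\tau)}{Z_1(t)}=e^{i\nu(t)\tau+\varphi},\qquad\varphi=-\int_0^\tau\big(v_1(t-\tau')+i(\tau-\tau')v_2(t-\tau')\big)\,d\tau', \tag{5.6}$$

and $\operatorname{Re}\varphi$ is bounded.

Call a term *small* if its $L^p$ norm is at most $C(\kappa+\varepsilon+o(1))\|v\|_p+o(1)$, with $C$ independent of $\kappa,\varepsilon,p$.

The functions $r^2$ and $r^2\nu=\operatorname{Re}(\bar Z_1DZ_1)$ have spectrum in $[-12\kappa,12\kappa]$. Hence $r^4v$ has spectrum in $[-24\kappa,24\kappa]$. By Bernstein's inequality and (5.4), $\dot v$ is small. Taylor's formula gives

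$$\big\|e^\varphi-1+\tau v_1+\tfrac i2\tau^2v_2\big\|_{L^p_t}\le C\langle\tau\rangle^4\big(\|\dot v\|_p+\|v\|_\infty\|v\|_p\big).$$

Up to small terms, the left side of (5.5) therefore equals

$$y(\nu)+iy'(\omega_0)v_1+\tfrac i2y''(\omega_0)v_2.$$

Its exact time derivative is

$$\int k(\tau)e^{i\nu\tau+\varphi}\big[v_1(t-\tau)-v_1(t)-i(\nu(t-\tau)-\nu(t))\big]\,d\tau,$$

which equals $y'(\omega_0)v_2$ up to small terms. The imaginary part of (5.5) and the derivative of (5.5) thus show that

$$y'(\omega_0)v_1+\tfrac12y''(\omega_0)v_2\qquad\text{and}\qquad2bv_1-y'(\omega_0)v_2$$

are small. By (5.2), $v$ itself is small. We now fix $\kappa$ so small that absorption gives $v\in\mathcal L^p$ for all small $\varepsilon$. This also fixes $p$.

Let $\delta<\kappa$, and let $\varepsilon$ be small in terms of $\delta$. If $\zeta$ vanishes near $[\omega_0-\delta,\omega_0+\delta]$, then $\zeta(\nu(t))=0$. By (5.6),

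$$\zeta(D)Z_1=Z_1\int k_\zeta(\tau) e^{i\nu\tau}(e^\varphi-1)\,d\tau\in\mathcal L^p.$$

Put $Z_0=\beta_{\omega_0,\delta}(D)z_j=\beta_{\omega_0,\delta}(D)Z_1$. Then

$$z_j=Z_0(1+\eta)\ \text{ with }\eta\in\mathcal L^p,\qquad\big\|\partial_t\big(\bar Z_0(t)Z_0(t-\tau)\big)\big\|_{L^p_t}\le o(1)\langle\tau\rangle. \tag{5.7}$$

The last bound holds for $Z_1$ because $v\in\mathcal L^p$. It passes to $Z_0$ by convolving both factors.

### Step 2. Only finitely many frequencies matter

We prove that there are a finite set $\Gamma\supset\Sigma_0\cup\{\omega_0\}$ and a constant $C_2$, both independent of $\delta$ and $\varepsilon$, such that

$$z_j\text{ and }f_j\text{ are }\mathcal L^2\text{ off }A:=\Gamma+[-C_2\delta,C_2\delta]. \tag{5.8}$$

Let $\tilde y$ be a real multiplier equal to $y$ on $[-m+\delta,m-\delta]$, and to the constant $a+b$ outside $(-m,m)$. By (G1) and (G2), $\tilde y(D)z_j-f_j$ is $\mathcal L^2$ off $\Sigma_0+[-\delta,\delta]$.

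Multiply this relation by $\bar Z_0$ and expand in $\eta$. With $s=|Z_0|^2$, we obtain

$$\bar Z_0\,\tilde y(D)(Z_0\eta)-\big(s\alpha(s)+s^2\alpha'(s)\big)\eta-s^2\alpha'(s)\bar\eta=N_0(s,\eta,\bar\eta)+H_0\quad\text{modulo }\mathcal L^2.$$

Here $N_0$ is a polynomial whose terms have degrees between $2$ and $d$ in $(\eta,\bar\eta)$. The term $H_0$ has spectrum within $C\delta$ of $\{0\}\cup(\Sigma_0-\omega_0)$, with $C$ depending only on $d$.

Together with its conjugate, this is a system

$$TW=N(W)+H\quad\text{modulo }\mathcal L^2,\qquad W=(\eta,\bar\eta).$$

Put $p_l=\max(2,p/l)$. The linear operator $T$ has three properties.

1. It enlarges spectra by at most $C\delta$, with $C$ depending only on $d$.

2. For each multiplier $\zeta$, the commutator $[T,\zeta(D)]$ maps $\mathcal L^{p_l}$ into $\mathcal L^{p_{l+1}}$. Indeed, it involves only time increments of the coefficients of $T$. These are controlled in $L^p$ by (5.7), so Hölder's inequality applies.

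3. By (5.4), $\|T-\mathsf M(D)\|_{L^r\to L^r}\le C_\delta\varepsilon$ for all $r$, where

$$\mathsf M(\lambda)=s_0\begin{pmatrix}\tilde y(\omega_0+\lambda)-a-b&-b\\-b&\tilde y(\omega_0-\lambda)-a-b\end{pmatrix}.$$

Let $\Gamma_1$ consist of $0$, the points of $\pm(\Sigma_0-\omega_0)$, and the solutions of (2.4) with $|\lambda|<m-\omega_0$. It is finite by Lemma 1(c).

If $\operatorname{dist}(\lambda,\Gamma_1)>\delta$, then $\mathsf M(\lambda)$ is invertible. When both $\omega_0\pm\lambda$ lie in $(-m,m)$, this holds because (2.4) fails. Otherwise a diagonal entry vanishes and the determinant is $-s_0^2b^2$. Since $\mathsf M$ is constant near infinity, there is a matrix of multipliers $\mathsf P$, independent of $\varepsilon$, equal to $\mathsf M^{-1}$ off $\Gamma_1+[-2\delta,2\delta]$.

Let $\Gamma_{l+1}$ be the set of sums of $d$ elements of $\Gamma_l$. We show by induction that $W$ is $\mathcal L^{p_l}$ off

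$$A_l=\Gamma_l+[-c_l\delta,c_l\delta],$$

where $c_l\ge2$ depends only on $l$ and $d$. The case $l=1$ is (5.7).

Given the claim for $l$, split $W=W_1+W_2$ by a frequency cutoff. Here $W_1\in\mathcal L^p$ has spectrum within $\delta$ of $A_l$, and $W_2\in\mathcal L^{p_l}$. Since

$$|N(W)-N(W_1)|\le C(|W|+|W_1|)|W_2|,$$

this difference lies in $\mathcal L^{p_{l+1}}$. Choose $c_{l+1}$ so that $W_1$, $TW_1$, $N(W_1)$ and $H$ have spectrum in $A_{l+1}$.

Let $\zeta$ vanish near $A_{l+1}$, and put $W'=\zeta(D)W=\zeta(D)W_2$. Then

$$TW'=\zeta(D)TW+[T,\zeta(D)]W_2\in\mathcal L^{p_{l+1}}.$$

As $W'=\mathsf P(D)\mathsf M(D)W'$, property 3 gives

$$\|W'\|_{p_{l+1}}\le C_\delta\varepsilon\|W'\|_{p_{l+1}}+o(1),$$

with $C_\delta$ independent of $\zeta$. For small $\varepsilon$ this closes the induction.

For $l\ge p/2$ we have $p_l=2$. This gives (5.8) for $z_j=Z_0(1+\eta)$, with $\Gamma=\omega_0+\Gamma_l$ and $C_2=c_l+3$. It then follows for $f_j$ from the relation with $\tilde y(D)z_j$.

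### Step 3. A conservation law that ignores the thresholds

By (5.1), there is a $\mathbb Q$-linear map $L:\operatorname{span}_{\mathbb Q}\Gamma\to\mathbb Q$ with

$$L(\omega_0)=1,\qquad L=0\text{ on }\Sigma_0.$$

Let $\tilde\Gamma$ be the set of sums of at most $d+1$ elements of $\Gamma\cup(-\Gamma)$. Put $\delta'=C_2\delta$. Fix $\delta$ so small that distinct points of $\tilde\Gamma$ are more than $10(d+1)\delta'$ apart. Then fix $\varepsilon$ small enough for all the preceding steps. Define

$$X_\nu=\beta_{\nu,\delta'}(D)z_j\quad(\nu\in\Gamma),\qquad X=\sum_\nu X_\nu,\qquad Y=\sum_\nu L(\nu)X_\nu,\qquad e=z_j-X.$$

By (5.8), $e\in\mathcal L^2$. Its spectrum avoids a fixed neighbourhood of $A$. We evaluate

$$\mathcal I_j=\int_{\mathbb R}\operatorname{Im}(\bar f_jY)\,dt$$

in two ways.

**First evaluation.** Write $u\cdot v=\operatorname{Re}(\bar uv)$. The real derivative $F'=-\nabla^2U$ is symmetric, so

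$$\operatorname{Im}(\bar f_jY)=-F(X)\cdot iY-e\cdot F'(X)[iY]+O(|e|^2). \tag{5.9}$$

Put $X^\vartheta=\sum_\nu e^{iL(\nu)\vartheta}X_\nu$. Consider a monomial of degree at most $d+1$ in the $X_\nu$ and $\bar X_\nu$. Its spectrum lies within $2(d+1)\delta'$ of its signed frequency sum $\lambda\in\tilde\Gamma$. Replacing $X$ by $X^\vartheta$ multiplies it by $e^{iL(\lambda)\vartheta}$.

The first term on the right of (5.9) is $\partial_\vartheta U(X^\vartheta)|_{\vartheta=0}$. It contains no monomials with $\lambda=0$. Its spectrum therefore avoids $0$, and its integral vanishes.

For the second term,

$$F'(X)[iY]=\partial_\vartheta F(X^\vartheta)|_{\vartheta=0}=i\mu(D)F(X),$$

where $\mu\in C_c^\infty$ equals $L(\lambda)$ within $3(d+1)\delta'$ of each $\lambda\in\tilde\Gamma$. Since $F(X)-f_j\in\mathcal L^2$, this expression is $\mathcal L^2$ off $A$.

Choose a fixed real multiplier $\zeta$ that vanishes near $A$ and satisfies $\zeta(D)e=e$. Then

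$$\int e\cdot F'(X)[iY]\,dt=\int e\cdot\zeta(D)\big(F'(X)[iY]\big)\,dt\to0.$$

The integral of the last term in (5.9) also tends to $0$. Hence $\mathcal I_j\to0$.

**Second evaluation.** The points $\nu\in\Sigma_0$ do not contribute to $Y$. For $\nu\notin\Sigma$, the support of $\beta_{\nu,\delta'}$ misses $\Sigma$. By (G1) and the pairing argument just used, $\int\bar f_jX_\nu\to0$ for these $\nu$.

What remains of $Y$ is $\mu_1(D)z_j$, where

$$\mu_1=\sum_{|\nu|<m}L(\nu)\beta_{\nu,\delta'}\in C_c^\infty(-m,m).$$

This function equals $1$ near $\omega^\pm$. By (G2),

$$\mathcal I_j=\int\operatorname{Im}\big(\bar f_j\,(\mu_1\sigma)(D)f_j\big)\,dt+o(1).$$

The symbol $\mu_1\sigma$ is real, so its kernel satisfies $k(-\tau)=\overline{k(\tau)}$. In

$$\operatorname{Im}\int_{-T}^T\int_{\mathbb R}\bar f_j(t)k(t-t')f_j(t')\,dt'\,dt,$$

the part with $|t'|\le T$ therefore vanishes. Outside $I_j$, the function $f_j$ is an exact exponential. As $T\to\infty$, the part with $t'>T$ tends to

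$$|F(c_+)|^2\operatorname{Im}\int_{-\infty}^0|\tau|\,k(\tau)e^{i\omega^+\tau}d\tau=\tfrac12|F(c_+)|^2\sigma'(\omega^+)=\tfrac12q(s_0+\varepsilon).$$

Similarly, the part with $t'<-T$ tends to $-\frac12q(s_0-\varepsilon)$. Thus

$$\mathcal I_j\to\tfrac12\big(q(s_0+\varepsilon)-q(s_0-\varepsilon)\big).$$

The two evaluations give (5.3), contradicting $q'(s_0)\neq0$. Hence $|z(t)|^2$ converges, and Theorem 2 is proved. ∎
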